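\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,enumitem,float}
\usepackage[hidelinks]{hyperref}
\floatstyle{ruled}
\newfloat{algorithm}{htbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\tO}{\widetilde O}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rd}{\mathcal R}
\newcommand{\Lap}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\setlist{itemsep=2pt,topsep=4pt}
\title{Vizing's Theorem in Doubly Logarithmic Parallel Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that a $(\Delta+1)$-edge coloring of an $n$-vertex graph of maximum degree $\Delta$ can be found, with high probability, in $O(\log\log\Delta)$ rounds of massively parallel computation with $\tO(n)$ memory per machine. With memory $n^{1+\alpha}$, for any fixed $\alpha>0$, constantly many rounds suffice. Earlier algorithms for this model used $\Delta+\tO(\Delta^{3/4})$ colors. For $\Delta+1$ colors, the best parallel bound was the $\tO(\min\{\Delta,\sqrt n\})$ depth of Giliberti, Hajiaghayi, and Yun~[arXiv~'26].

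For large $\Delta$ our algorithm uses neither fans nor Kempe changes. It cuts the graph into polylogarithmically many bipartite subgraphs whose maximum degrees sum to at most $\Delta+1$. A deterministic routine then colors each of them optimally.
\end{abstract}

\section{Introduction}
An edge coloring is proper if edges that share a vertex get different colors. Vizing~\cite{Viz} proved that $\Delta+1$ colors are enough for every simple graph of maximum degree $\Delta$. Bipartite graphs need only $\Delta$~\cite{Kon}, but in general it is NP-hard to tell whether the extra color is needed~\cite{Hol}. So $\Delta+1$ is the natural target for algorithms. Sequentially it can now be reached in near-linear time~\cite{ABB}.

Parallel algorithms have lagged behind. Lev, Pippenger, and Valiant~\cite{LPV} colored bipartite graphs in polylogarithmic depth. For general graphs, Karloff and Shmoys~\cite{KS} obtained depth polynomial in $\Delta$ and $\log n$, and later work lowered the exponent~\cite{EK,FM}. The best bound is the $\tO(\min\{\Delta,\sqrt n\})$ depth of Giliberti, Hajiaghayi, and Yun~\cite{GHY}.\footnote{$\tO$ hides powers of $\log n$.}

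Large parallel computations are now usually measured by their number of rounds in the massively parallel computation (MPC) model~\cite{KSV}. With near-linear memory per machine one hopes for far fewer than $\log n$ rounds. For example, $(\Delta+1)$-vertex coloring takes $O(1)$ rounds~\cite{ACK}. Edge coloring has reached this speed only by giving up colors. Harvey, Liaw, and Liu~\cite{HLL} use $(1+o(1))\Delta$ colors, and Behnezhad et al.~\cite{BDH} use $\Delta+\tO(\Delta^{3/4})$. Even a PRAM algorithm of polylogarithmic depth would leave a gap, since its direct simulation takes polylogarithmically many rounds.

\subsection{Contribution}
We reach Vizing's bound exactly, for every degree, in doubly logarithmically many rounds. A parameter $L$ controls the memory. Put
\[
 \Rd=\log(2+\log_L\Delta).
\]

\begin{theorem}\label{thm:main}
There is a constant $C_0$ such that, for every integer $L\ge(\log n)^{C_0}$, a randomized MPC algorithm finds a $(\Delta+1)$-edge coloring of any simple graph with high probability in $O(\Rd)$ rounds. It uses $O(\Delta)$ machines with $nL^{O(1)}$ words each.
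\end{theorem}

Memory $\tO(n)$ thus gives $O(\log\log\Delta)$ rounds, and memory $n^{1+\alpha}$ gives $O(\log(2/\alpha))$ rounds. We also need, and prove, the analogue for K\H onig's theorem.

\begin{theorem}\label{thm:bip}
With the same rounds, machines, and memory, a deterministic algorithm finds a $\Delta$-edge coloring of any simple bipartite graph.
\end{theorem}

These are bounds on rounds. Local computation is free, as is usual in MPC, so they do not improve the PRAM depth. The total memory $n\Delta L^{O(1)}$ is close to the input size only when the average degree is close to $\Delta$.

\section{Technical overview}
Vizing's proof repairs a partial coloring along alternating paths, and one repair can change the path of the next. We avoid repairs. We first reduce Vizing's theorem to K\H onig's theorem with no loss, and then color the bipartite pieces.

\subsection{Coloring a bipartite graph}
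The classical algorithm halves the palette $\log\Delta$ times, and each halving waits for the previous one. We let machines work ahead. A machine holding a dense subgraph can split all of it but a forest evenly between the two halves of the palette. It can then repeat this at every later level without communicating. After $O(\log\log\Delta)$ rounds, few edges remain undecided at any node of the recursion. One machine per color then replays the remaining decisions on the path from the root to that color.

\subsection{From one graph to a few bipartite graphs}
Give the vertices random signs and keep the edges whose ends differ. The degrees in this bipartite graph are $\Delta/2\pm\tO(\sqrt\Delta)$. Most of the error can be cancelled by a small flow, which many machines compute in independent shares. What no flow can cancel is the imbalance of signs inside a set with a small cut. We reduce this imbalance by giving nearby vertices opposite signs and then correcting a few signs with the Gram--Schmidt walk. Repeating on the unused edge weight gives a fractional decomposition in $O(\log\log\Delta)$ levels.

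\subsection{Spending one spare color}
A remaining imbalance forces some vertices to miss a color, and each vertex can afford this only once. In a simple graph every neighborhood has $\Delta$ distinct vertices to share the cost. The variance bound of the walk turns this into an expected cost of at most $1+o(1)$ per vertex. The cost is bounded below one except in nearly isolated near-cliques, which we call \emph{pods}. Outside the pods, this margin lets us round the decomposition. Inside a pod there may be no margin: in an odd clique every color must miss a vertex. There we count the missing colors exactly and use density to remove all remaining errors.

\subsection{Comparison with prior work}
The MPC algorithms of~\cite{HLL,BDH} partition the graph at random and pay for the resulting fluctuations in colors. We also partition the vertices to obtain dense local subgraphs, but our local steps preserve degrees exactly. Our bipartite routine is a lazy form of the Euler splitting in~\cite{LPV}. As in~\cite{GHY}, a set of vertices that meets each neighborhood polylogarithmically often plays a special role. There its stars are deleted and restored; here its signs are corrected. Finishing an exact coloring with K\H onig's theorem on a balanced bipartition was used for dense and pseudorandom graphs by Perkovi\'c and Reed~\cite{PR} and Ferber and Jain~\cite{FJ}. Our union bound over cuts uses fingerprints, in the manner of Kleitman and Winston~\cite{KW}. Table~\ref{tab} lists the guarantees.

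\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lccc@{}}
\hline
Algorithm & Colors & Rounds & Memory per machine\\
\hline
Harvey--Liaw--Liu & $(1+o(1))\Delta$ & $O(1)$ & $n^{1+\alpha}$\\
Behnezhad et al. & $\Delta+\tO(\Delta^{3/4})$ & $O(1)$ & $O(n)$\\
Giliberti--Hajiaghayi--Yun, simulated & $\Delta+1$ & $\tO(\min\{\Delta,\sqrt n\})$ & $n^{\alpha}$\\
Theorem~\ref{thm:main} & $\Delta+1$ & $O(\log\log\Delta)$ & $\tO(n)$\\
Theorem~\ref{thm:main} & $\Delta+1$ & $O(1)$ & $n^{1+\alpha}$\\
\hline
\end{tabular}
\caption{Edge coloring in MPC. Here $\alpha>0$ is any constant.}\label{tab}
\end{table}

\section{Preliminaries}
We take $C_0$ so large that every factor hidden by $\tO$ is at most $L^{0.01}$. If $\Delta<L^{1000}$, one machine holds the graph and colors it. So we assume $\Delta\ge L^{1000}$. ``With high probability'' (w.h.p.) means with probability $1-n^{-c}$ for any desired constant $c$.

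\paragraph{The model.}
In a round each machine computes on its data and then exchanges messages. Its data and messages must fit in its memory. Sorting and prefix sums take $O(1)$ rounds~\cite{GSZ}. So do broadcasting $nL^{O(1)}$ words, summing vectors indexed by $V$, and multiplying such a vector by the adjacency matrix. One machine is the \emph{coordinator}. Real numbers are stored to $O(\log n)$ bits. The resulting errors are far below all our tolerances, and we ignore them.

\paragraph{Regularity.}
For Theorem~\ref{thm:main} we may assume that $G$ is $\Delta$-regular. Take two copies of $G$ and the graph on $\Z_{2n}\times\{0,1\}$ with edges $(a,0)(a+c,1)$ for $0\le c<\Delta$. List these edges by $c$ and then by $a$. Any $\Delta$ consecutive edges form a matching. For each vertex $v$ of $G$, delete the next $\Delta-\deg(v)$ listed edges. Join one copy of $v$ to their left ends and the other copy to their right ends. The result is simple and regular and has $6n$ vertices.

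\paragraph{Notation.}
Let $A$ be the adjacency matrix, $P=A/\Delta$, and $\Lap=\Delta I-A$. Products of vectors are coordinatewise, $\phi(U)=\sum_{v\in U}\phi_v$, and $\phi^\pm$ are the positive and negative parts of $\phi$. An error term $\pm\eta$ on a vector applies to each coordinate. For edge weights $f$, the vector $\deg f$ lists the weighted degrees. We write $\delta_H(U)$ for the number of edges of $H$ leaving $U$, and $\delta=\delta_G$. An edge \emph{crosses} $\sigma\in\{\pm1\}^V$ if its ends have different signs. The number of crossing edges leaving $U$ is $\delta_\sigma(U)$.

\begin{lemma}[Chunks]\label{lem:chunk}
In $O(1)$ rounds, $xn$ edges with $1\le x\le n$ can be divided into $O(x)$ chunks of at most $n$ edges. The numbers of vertices touched by the chunks sum to $O(n\sqrt x)$.
\end{lemma}
\begin{proof}
Split $V$ into $\lceil\sqrt x\rceil$ nearly equal groups. Sort the edges by their pair of groups, and cut the list of each pair into chunks. Each chunk touches $O(n/\sqrt x)$ vertices.
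\end{proof}

\begin{lemma}[Sampling]\label{lem:sample}
Let $H$ be simple with degrees in $[\Delta/5,\Delta]$. Let $F$ contain each edge independently with probability $\pi\ge C\log n/\Delta$, for a large constant $C$. W.h.p.\ the Laplacians satisfy
\[
|\phi^\top(\Lap_F/\pi-\Lap_H)\phi|\le\tfrac12\phi^\top(\Lap_H+I)\phi\qquad\text{for all }\phi.
\]
In particular, $|\delta_F(U)/\pi-\delta_H(U)|\le(\delta_H(U)+|U|)/2$ for all $U$.
\end{lemma}
\begin{proof}
Let $D$ be the degree matrix and $N=(D+I)^{-1}A_H$. Then $(\Lap_H+I)^{-1}=\sum_{j\ge0}N^j(D+I)^{-1}$. The entries of $N$ are at most $5/\Delta$, and its row sums are at most $\Delta/(\Delta+1)$. So $(\Lap_H+I)^{-1}$ has diagonal $O(1/\Delta)$. Every edge therefore has leverage $O(1/\Delta)$ with respect to $\Lap_H+I$. The matrix Bernstein inequality~\cite{Tro} gives the claim, as in~\cite{SS}.
\end{proof}

\begin{lemma}[Flows]\label{lem:flow}
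Let all edges of $H$ cross $\sigma$, and let $\beta\in[0,\infty]^V$. Suppose that $|(\sigma r)(U)|\le\alpha\,\delta_H(U)+\beta(U)$ for all $U$.
\begin{enumerate}[label=(\alph*)]
\item There is $f\colon E(H)\to[-\alpha,\alpha]$ with $|r-\deg f|\le\beta$.
\item If $\beta$ is constant and $H$ has degrees in $[\Delta/5,\Delta]$, then in $O(1)$ rounds we find w.h.p.\ an $f$ with $|f|\le2\alpha$ and $|r-\deg f|\le\alpha+\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Orient the edges from $+$ to $-$, so that $\sigma\deg f$ is the net outflow. Join each $v$ to a ground vertex with capacity $\beta_v$. Part (a) is then the max-flow min-cut theorem. For (b), divide the edges at random into $J=\lfloor\Delta/(C\log n)\rfloor$ parts. By Lemma~\ref{lem:sample}, every part satisfies the hypothesis for $r/J$, $2\alpha$, and $(\alpha+\beta)/J$. Solve each part on its own machine.
\end{proof}

\paragraph{Concentration.}
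Besides the Hoeffding and Bernstein bounds, we use two inequalities.
\begin{itemize}
\item Janson~\cite{Jan}: a sum of $N$ variables bounded by $M$, whose dependency graph has degree at most $D\ge1$, deviates by more than $O(M\sqrt{DN\lambda})$ with probability at most $2e^{-\lambda}$.
\item Hanson--Wright~\cite{RV}: for independent fair signs $\xi_a$, w.h.p.\ $|\sum_{a<b}c_{ab}\xi_a\xi_b|=\tO(\|c\|_2)$.
\end{itemize}
The next result is due to Bansal, Dadush, Garg, and Lovett~\cite{BDGL}. The sharp constant in the exponent, which we need, is due to Harshaw, S\"avje, Spielman, and Zhang~\cite{HSSZ}.

\begin{lemma}[Gram--Schmidt walk]\label{lem:gs}
Given vectors $v_1,\dots,v_N$ of norm at most one and $x^0\in[-1,1]^N$, one can sample $x\in\{\pm1\}^N$ such that $\E x=x^0$ and, for every $\theta$,
\[
\E\exp\Big\langle\theta,\sum_j(x_j-x^0_j)v_j\Big\rangle\le\exp(\|\theta\|_2^2/2).
\]
In particular, this inner product has variance at most $\|\theta\|_2^2$.
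\end{lemma}

\section{The complete coloring algorithm}\label{sec:global}
We assign the edges to $T$ \emph{classes}. Class $i$ has a sign vector $\sigma_i$ and a \emph{size} $k_i$. It receives only edges that cross $\sigma_i$, so it is bipartite. The sizes sum to $\Delta$, and a distinguished class $*$ gets the one extra color. In a \emph{fractional assignment}, each edge $e$ has a probability vector $(x_{e,i})_i$ supported on the classes it crosses.

The algorithm fixes disjoint vertex sets called \emph{pods}. Each pod $C$ has $|C|\le1.01\Delta$ and $\delta(C)=O(L^2\Delta)$. Each of its vertices has at least $0.89\Delta$ neighbors in $C$, and each other vertex has at most $0.91\Delta$. An edge is \emph{inner} if both ends lie in one pod. The edges leaving a pod are its \emph{external} edges. The \emph{flux} of class $i$ at $C$ is
\[
 \Phi_i(C)=(\sigma_i\deg x_i)(C).
\]
Inner edges contribute nothing to it.

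\subsection{Algorithm}
\begin{algorithm}[H]
\caption{Edge coloring with $\Delta+1$ colors}\label{alg:main}
\begin{enumerate}
\item Find the pods and prepare balanced random signs (Section~\ref{sec:signs}).
\item Compute the classes and a fractional assignment (Section~\ref{sec:frac}).
\item Assign every edge that is not inner to a single class (Section~\ref{sec:round}).
\item Flip a few signs in each pod and assign its inner edges (Section~\ref{sec:pods}).
\item Color the classes in parallel on disjoint palettes (Section~\ref{sec:bip}).
\end{enumerate}
\end{algorithm}

\subsection{Analysis}
Fix $t=L^3$, $\eps=10^{-4}$, and $\eta=L^{-1/2}/t$. For $i\ne*$, let $K_i$ be the graph of edges that cross both $\sigma_i$ and $\sigma_*$. Define
\[
(P_i\phi)_v=\sum_{u\in N_{K_i}(v)}\phi_u/\deg_{K_i}(u).
\]

\begin{proposition}\label{prop:frac}
Steps 1 and 2 take $O(\Rd)$ rounds. W.h.p.\ they produce $T=\tO(t)$ classes, a fractional assignment, and vectors $z_i$ with these properties.
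\begin{enumerate}[label=(F\arabic*)]
\item The sizes are integers in $[\Delta^{0.19},\Delta/t]$ and sum to $\Delta$. The first $t$ sizes sum to at least $(1-2/L)\Delta$.
\item If $e$ crosses $\sigma_i$, then $x_{e,i}=\Theta(k_i/\Delta)$. Also $\deg x_i=k_i-z_i\pm\eta$ and $\|z_i\|_\infty\le1$.
\item Let $Y$ be any of the sets $N(v)$, $C$, $N(v)\cap C$, and $N(v)\setminus C$, where $C$ is a pod. For any three classes, each of the eight sign combinations occurs $|Y|/8\pm\tO(\sqrt\Delta)$ times in $Y$. Among the first $t$ classes, any two vertices differ in at least $0.49t$, and any three agree in at most $0.26t$. Finally, $|\sigma_i(C)|=\tO(L^8)$.
\item With $D_i=z_i^++P_iz_i^-$, every vertex $v$ outside the pods has $\sum_{i\ne*}D_i(v)\le1-\eps/5$.
\item If a pod has $|C|\le\Delta$, then for some $i\ne*$ the flux $\Phi_i(C)$ is at distance at least $L^{10}/3$ from $k_i(|C|+1+2\Z)$.
\end{enumerate}
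\end{proposition}

\begin{proposition}\label{prop:round}
Step 3 takes $O(\Rd)$ rounds. W.h.p., every vertex outside the pods then has at most $k_i$ edges in each class $i\ne*$ and at most $k_*+1$ in class $*$. Pod vertices have $\deg x_i=k_i\pm\tO(L^7)$. Each flux has changed by $\tO(L^9)$, and each pod has $o(\Delta)$ external edges in each class.
\end{proposition}

\begin{proposition}\label{prop:pods}
Step 4 takes $O(\Rd)$ rounds and moves only inner edges. W.h.p., every edge then lies in one class and crosses its sign vector, and pod vertices also obey the bounds $k_i$ and $k_*+1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After Step 4 the classes are bipartite graphs whose maximum degrees sum to at most $\Delta+1$. Theorem~\ref{thm:bip} colors all of them at once, using $O(k_i)$ machines for class $i$.
\end{proof}

\section{Coloring bipartite graphs}\label{sec:bip}
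Arrange the $\Delta$ colors as the leaves of a balanced binary tree. Let $k_a$ be the number of leaves below node $a$, and let $\theta_a$ be the fraction of them below its left child. Each edge \emph{rests} at a node, initially the root. At an internal node $a$ it has a \emph{value} in $(0,1)$, equal to $\theta_a$ when it arrives. The \emph{load} of a node is the number of edges resting there.

\subsection{Algorithm}
\paragraph{Pushing.}
Repeat the following while some internal node has load above $nL$. Every internal node of load at least $n$ divides its edges by Lemma~\ref{lem:chunk} and gives each chunk to a machine. While the chunk has a cycle at that node, the machine alternately raises and lowers the values around the cycle, by equal amounts, until one reaches $0$ or $1$. Edges of value $1$ move to the left child and edges of value $0$ to the right child. The machine then treats its own edges at each child in the same way, recursively.

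\paragraph{Finishing.}
Each leaf gets a machine, which receives the edges resting on its path from the root. It walks down this path carrying a set $I_a$, which is empty at the root. At $a$ it gives the edges of $I_a$ the value $\theta_a$. It then rounds the values of these edges and of the edges resting at $a$ to $0$ or $1$, so that the sum at each vertex goes to its floor or ceiling. This is possible because bipartite incidence matrices are totally unimodular. All machines use the same deterministic rule. The edges rounded toward the next node are carried there. Every edge takes the color of the leaf it reaches.

\subsection{Analysis}
\begin{proof}[Proof of Theorem~\ref{thm:bip}]
A chunk leaves a forest at each internal node that it visits. A node receives edges only from its $O(\log\Delta)$ ancestors. So one pushing step takes the maximum internal load from $xn$ to $O(n\sqrt x\log\Delta)$, which is at most $x^{2/3}n$ while $x\ge L$. Hence there are $O(\Rd)$ steps, each with $O(\Delta)$ chunks. A finishing machine holds $O(nL\log\Delta)$ edges.

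Let $E_a$ be the set of edges that reached $a$ during pushing. Count those that moved on with the value $1$ or $0$ at which they left. At every vertex, the values in $E_a$ average to $\theta_a$, because arrivals and cycle updates preserve this property.

We claim that $E_a\cup I_a$ has maximum degree at most $k_a$. This holds at the root. Suppose that a vertex has degree $d\le k_a$ in $E_a\cup I_a$. Its values sum to $\theta_ad$. After rounding, it sends at most $\lceil\theta_ad\rceil\le\theta_ak_a$ edges left and at most $\lceil(1-\theta_a)d\rceil\le(1-\theta_a)k_a$ edges right. This proves the claim for both children. At a leaf it says that the color class is a matching.
\end{proof}

\section{Pods and balanced signs}\label{sec:signs}
\subsection{Algorithm}
Sample a subgraph $R$ at rate $\pi_0=C\log n/\Delta$ and broadcast it. We assume the conclusion of Lemma~\ref{lem:sample} for $R$.

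\paragraph{Pods.}
Let $m=\lceil\Delta/L^2\rceil$ and
\[
Q=\Big(I-\frac{\Lap_R}{4\pi_0\Delta}\Big)^m,\qquad \kappa_v=\Delta\|QPe_v\|_2^2 .
\]
The matrix $Q$ is symmetric and stochastic, with eigenvalues in $[0,1]$. The probability vector $QPe_v$ has entries at most $1/\Delta$, so $\kappa_v\le1$. Call $v$ \emph{bad} if $\kappa_v>1-\eps$, and then put $C_v=\{u:(QPe_v)_u\ge1/(2\Delta)\}$. A machine holding $R$ and $N(v)$ computes both $\kappa_v$ and $C_v$.

We show below that any two sets $C_v$ are nearly equal or nearly disjoint. The coordinator tells which from their intersections with a random vertex set of density $\pi_0$. It picks one $C_v$ from each group of nearly equal sets. The corresponding pod consists of the vertices with at least $0.9\Delta$ neighbors in $C_v$.

\paragraph{Signs.}
In each tree of a spanning forest of $R$, pair all vertices but at most one so that the tree paths between \emph{mates} are edge-disjoint. Pairing greedily from the leaves does this. A \emph{block} is a pair or an unpaired vertex. To draw \emph{random signs}, toss one fair coin per block and give mates opposite signs.

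\subsection{Analysis}
\begin{lemma}\label{lem:pod}
The pods are disjoint, have the properties stated in Section~\ref{sec:global}, and contain every bad vertex.
\end{lemma}
\begin{proof}
Let $v$ be bad and $y=\Delta QPe_v\in[0,1]^V$. Then $\sum_uy_u=\Delta$ and $\sum_uy_u(1-y_u)\le\eps\Delta$. So $\|y-\one_{C_v}\|_1\le2\eps\Delta$, and at most $12\eps\Delta$ entries lie in $[0.1,0.9]$. Since $Q\succeq Q^2$, we have $y(N(v))\ge\Delta\kappa_v$. Thus $|C_v|\le1.001\Delta$ and $|N(v)\cap C_v|\ge0.99\Delta$.

For $0\le\lambda\le4\Delta$ we have $\lambda(1-\lambda/4\Delta)^{2m}\le2\Delta/m$. Together with $\|Pe_v\|_2^2=1/\Delta$, this gives $y^\top\Lap_Ry/\pi_0\le2\Delta^2/m$. By Lemma~\ref{lem:sample}, $y^\top\Lap y=O(L^2\Delta)$. A vertex with value in $[0.2,0.8]$ contributes $\Omega(\Delta)$ to this sum, so there are $O(L^2)$ such vertices. Every other edge leaving $C_v$ contributes $\Omega(1)$. Hence $\delta(C_v)=O(L^2\Delta)$.

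A set of size at most $0.9\Delta$ has at least $0.1\Delta$ leaving edges per vertex. So for two bad vertices, each of $C_v\cap C_{v'}$, $C_v\setminus C_{v'}$, and $C_{v'}\setminus C_v$ has size $O(L^2)$ or more than $0.9\Delta$. Therefore either the intersection or the symmetric difference has size $O(L^2)$. A pod differs from its chosen $C_v$ in $O(L^2)$ vertices, since each such vertex meets $0.1\Delta$ edges of the cut. All the claims follow.
\end{proof}

By Lemma~\ref{lem:sample}, each component of $R$ has more than $\Delta/2$ vertices. A pair split by a set $Y$ uses its own edge of $R$ leaving $Y$. An unpaired vertex in $Y$ lies in a component that is either cut by $Y$ or contained in it. Hence
\begin{equation}\label{eq:blocks}
\text{at most }\tO\big((\delta(Y)+|Y|)/\Delta\big)\text{ blocks meet $Y$ in exactly one vertex.}
\end{equation}

To apply Lemma~\ref{lem:flow} we must control every cut. We approximate cuts by a small family that does not depend on the signs. For $X,Y\subseteq V$ define
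\[
g=\frac{\one_X+\one_Y}2,\qquad h=\frac{\one_X-\one_Y}2,\qquad s=|X|+|Y|,\qquad
\partial=\sum_{(u,v)}|\one_X(u)-\one_Y(v)|,
\]
where the sum is over ordered adjacent pairs. Then
\begin{equation}\label{eq:smooth}
\sum_{uv\in E}|g_u-g_v|\le\partial/2,\qquad \sum_{uv\in E}|h_u+h_v|\le\partial/2 .
\end{equation}
Given $\sigma$, let $U'$ consist of the positive vertices of $X$ and the negative vertices of $Y$. Thus $\one_{U'}=g+\sigma h$.

\begin{lemma}[Approximating cuts]\label{lem:cont}
There is a family of pairs $(X,Y)$, depending only on $G$, in which each pair has an \emph{order} and at most $(2n)^j$ pairs have order $j$. Draw random signs and an independent set of \emph{hubs}, containing each vertex independently with probability at most $L^8/\Delta$. Let $\sigma$ be obtained by changing the signs of hubs arbitrarily. W.h.p., every $U$ has a pair in the family with
\[
j=\tO(|U|/\Delta),\quad s\le8|U|,\quad |U\triangle U'|\le16\,\delta_\sigma(U)/\Delta,\quad \partial=O(\delta_\sigma(U))+\tO(|U|).
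\]
\end{lemma}
\begin{proof}
For $B\subseteq V$ let $\Gamma(B)$ be the set of vertices with at least $\pi_0\Delta/4$ neighbors in $B$. The family consists of the pairs $(\Gamma(B_-),\Gamma(B_+))$, with order $j=|B_-|+|B_+|$. Counting edges gives $s\le4j/\pi_0$.

W.h.p.\ every vertex has between $0.49\Delta$ and $0.51\Delta$ crossing edges. Given $U$, sample its positive vertices into $B_+$ and its negative vertices into $B_-$ at rate $\pi_0$. Consider a vertex with at most $\Delta/8$ crossing edges in the cut of $U$. It has at least $0.36\Delta$ neighbors of the opposite sign in $U$ if it belongs to $U$, and at most $\Delta/8$ otherwise. By Chernoff's and Markov's bounds, some sample puts no such vertex in $U\triangle U'$ and has $j\le2\pi_0|U|$. There are at most $16\delta_\sigma(U)/\Delta$ other vertices. This gives the first three bounds, and also $\delta_\sigma(U')\le17\delta_\sigma(U)$.

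Fix $(X,Y)$. Among the $\partial$ ordered pairs with $\one_X(u)\ne\one_Y(v)$, count those with $u$ positive, $v$ negative, and neither a hub. The count is at most $\delta_\sigma(U')$, and its mean is at least $\partial/5$. Each term depends on two blocks, so the dependency degree is $O(\Delta)$. By Janson's inequality and a union bound over each order, w.h.p.\ $\delta_\sigma(U')\ge\partial/5-\tO(\sqrt{\Delta\partial j})$ for the whole family. The last bound follows.
\end{proof}

\begin{lemma}[Balance]\label{lem:bal}
Draw several independent random sign vectors, and let $\sigma$ be one of them. Let $x_e\in[0,M]$ depend only on the coins of the blocks containing the ends of $e$, and vanish unless $e$ crosses $\sigma$. Suppose that, given the coins of either of these blocks, the mean of $x_e$ is a constant $\bar x_e$. Suppose also that $\deg\bar x=k\pm\iota$ with $0\le k\le M\Delta$. Then w.h.p., for all $U$ and all $\alpha\in[\Delta^{-0.4},1]$,
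\[
|(\sigma(\deg x-k))(U)|\le\alpha M\delta_\sigma(U)+\big(\tO(M/\alpha)+O(\iota)\big)|U|.
\]
\end{lemma}
\begin{proof}
Conditioning on the block of a vertex and applying Hoeffding's bound gives $\deg x=\deg\bar x\pm\tO(M\sqrt\Delta)$. So replacing $U$ by the set $U'$ of Lemma~\ref{lem:cont} changes the left side by at most $\tO(M/\sqrt\Delta)\delta_\sigma(U)+O(\iota|U|)$. Now
\[
(\sigma\deg x)(U')=\sum_{(u,v)}(\one_X(u)-\one_Y(v))\,x_{uv}\,\one[\sigma_u=1],\qquad
k\sigma(U')=\tfrac k2(|X|-|Y|)+k\ip g\sigma .
\]
The first sum has mean $\frac k2(|X|-|Y|)\pm\iota s$. By Janson's inequality it deviates by $\tO(M\sqrt{\Delta\partial j})$, simultaneously for the whole family. We have $2g=\one_{X\cup Y}+\one_{X\cap Y}$, and by~\eqref{eq:smooth} these two sets have total cut at most $\partial$. So~\eqref{eq:blocks} and Hoeffding's bound give $|\ip g\sigma|=\tO(\sqrt{(\partial+s)j/\Delta})$, again simultaneously. By Lemma~\ref{lem:cont}, the two deviations contribute $\tO\big(M\sqrt{|U|(\delta_\sigma(U)+|U|)}\big)$. The inequality of arithmetic and geometric means finishes the proof.
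\end{proof}

\section{The fractional assignment}\label{sec:frac}
We create the classes in \emph{levels} of $t$ classes each. The \emph{residual} $y_e$ is the weight of $e$ not yet assigned. After every level but the last we maintain
\begin{equation}\label{eq:res}
y_e\in[\omega/2,2\omega],\qquad \deg y=\omega\Delta\pm\iota,\qquad t\mid\omega\Delta ,
\end{equation}
where $\iota=\tO(L^{-2/3})$.

\subsection{Algorithm}
\paragraph{The first level.}
Let $\omega\Delta$ be the least multiple of $t$ that is at least $\Delta/L$. Choose $t$ sizes that differ by at most one and sum to $(1-\omega)\Delta$. For a sign vector $\sigma$, let $x^\sigma$ give weight $1$ to each crossing edge, halved if its ends are mates. Define $b^\sigma$ by $\deg x^\sigma=(\Delta-\sigma b^\sigma)/2$. Each of the $t$ classes runs the following steps independently.
\begin{enumerate}
\item Draw random signs $\tau$. Then $b^\tau_v$ is the sum of $\tau$ over the neighbors of $v$ other than its mate. Apply Lemma~\ref{lem:bal} with $\bar x_e=1/2$ and $\alpha=L^{-2}$, and then Lemma~\ref{lem:flow}(b). This writes
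\[
b^\tau=\tau\deg f+\rho,\qquad |f|\le4L^{-2},\qquad \|\rho\|_\infty\le W=\tO(L^2),
\]
with $f$ supported on edges crossing $\tau$.
\item Sample a set $S$ of hubs at rate $L^8/\Delta$, and send their neighborhoods to the coordinator. Let $\xi=-(W\tau+\rho)/L^8$ on $S$ and $\xi=0$ elsewhere. The entries of $\tau+\xi$ lie in $[-1,1]$.
\item Round $\tau+\xi$ on $S$ by Lemma~\ref{lem:gs}. The vector of a hub $v$ is the concatenation of $\sqrt{1-1/\log n}\,Ae_v/\sqrt\Delta$ and $e_v/\sqrt{\log n}$. The result is the sign vector $\sigma$ of the class. Put $\zeta=\sigma-\tau-\xi$. Let $\psi=PQPA\zeta$ outside $S$, and let $\psi=0$ on $S$.
\item By Lemmas~\ref{lem:first} and~\ref{lem:flow}(b), find $f'$ on the crossing edges with $|f'|=\tO(L^{-2})$ and $\deg(x^\sigma+f')=(\Delta-\sigma\psi)/2\pm\tO(L^{-2})$. Set
\[
x_i=(2k_i/\Delta)(x^\sigma+f'),\qquad z_i=(k_i/\Delta)\,\sigma\psi .
\]
\end{enumerate}

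\paragraph{Later levels.}
All later classes have $z_i=0$. While $\omega>\Delta^{-0.6}$, let $\omega'\Delta$ be the least multiple of $t$ that is at least $\omega^{4/3}\Delta$. Draw random signs for $t$ new classes, each of size $(\omega-\omega')\Delta/t$. If $e$ crosses $t_e$ of them, give it weight $(y_e-\omega')/\max\{t_e,t/3\}$ in each class it crosses. Correct these weights by Lemmas~\ref{lem:bal} and~\ref{lem:flow}(b), with $M=6\omega/t$ and $\alpha=\omega'/(48\omega)$. Then replace $\omega$ by $\omega'$.

Once $\omega\le\Delta^{-0.6}$, run a last level with $\omega'=0$ and no correction. One of its classes is $*$.

\paragraph{Tilting.}
Right after the second level, we perturb its classes to obtain (F5). In a pod $C$ with $|C|\le\Delta$, every vertex $u$ has an external edge. Fix one such edge $uw$ for each $u\in C$. For each second-level class $i$, toss a fair sign $\chi_{i,C}$. If $uw$ crosses $\sigma_i$, add $\chi_{i,C}\sigma_i(u)L^{10}/\Delta$ to its weight in class $i$. Subtract the same total, spread evenly, from the crossing edges at $w$ that do not go to $C$. The residual absorbs all these changes.

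\subsection{Analysis}
Condition on $\tau$, $\rho$, and $S$. By Lemma~\ref{lem:gs}, $\zeta$ has mean zero and is subgaussian with parameter $\tO(1)$. Also $A\zeta/\sqrt\Delta$ is subgaussian with parameter $1+o(1)$. Hence
\begin{equation}\label{eq:var}
\E\psi_v=0,\qquad \E\psi_v^2\le(1+o(1))\kappa_v,
\end{equation}
and $\psi_v$ is $O(1)$-subgaussian. W.h.p.\ $\|PA\zeta\|_\infty=\tO(1)$, and every vertex has $\tO(L^8)$ neighbors that are hubs or mates of hubs.

\begin{lemma}\label{lem:first}
W.h.p., $|(b^\sigma-\psi)(U)|\le\tO(L^{-2})(\delta_\sigma(U)+|U|)$ for all $U$.
\end{lemma}
\begin{proof}
Call a vector $\phi$ \emph{even-small} if $|\ip g\phi|\le\tO(L^{-2})(\partial+s)$ for all $X,Y$. Call it \emph{odd-small} if the same holds with $h$ in place of $g$. The entries of $b^\sigma-\psi$ are $\tO(\sqrt\Delta)$, and $\one_{U'}=g+\sigma h$. By Lemma~\ref{lem:cont}, it suffices to show that $b^\sigma-\psi$ is even-small and $\sigma(b^\sigma-\psi)$ is odd-small.

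A vector with entries $\tO(L^{-2})$ is small in both senses. By~\eqref{eq:smooth},
\begin{equation}\label{eq:rule}
\|\phi\|_\infty\le\Delta^{0.9}\quad\Longrightarrow\quad (I-P)\phi\text{ is even-small and }(I+P)\phi\text{ is odd-small.}
\end{equation}
If such a $\phi$ is supported on the hubs and their mates, then $P\phi$ has entries $\tO(L^{-2})$. So $\phi$ itself is small in both senses. Up to vectors of this kind, $b^\sigma-\psi$ equals
\[
\beta=b^\tau+A\xi+A\zeta-PQPA\zeta,
\]
and $\sigma(b^\sigma-\psi)$ equals $\tau\beta$. The hubs are independent of $\tau$ and $\rho$, and $P\tau=\pm\tO(\Delta^{-1/2})$. So Bernstein's inequality gives $A\xi=-P\rho\pm\tO(L^{-2})$.

\emph{The even part.} Up to entries $\tO(L^{-2})$,
\[
\beta=\tau\deg f+(I-P)(\rho+A\zeta+QPA\zeta)+(I-Q)PA\zeta .
\]
The first term is even-small because $\ip g{\tau\deg f}=\sum_{uv}f_{uv}\tau_u(g_u-g_v)$. The second is covered by~\eqref{eq:rule}. Telescoping the power $Q$ writes the third as $\Lap_R\phi/\pi_0$, with $\|\phi\|_\infty\le(m/\Delta)\|PA\zeta\|_\infty=\tO(L^{-2})$. It is even-small because Lemma~\ref{lem:sample} gives $\sum_{uv\in R}|g_u-g_v|/\pi_0=O(\partial+s)$.

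\emph{The odd part.} We treat the four terms of $\tau\beta$. First,
\[
(P(h\tau))_v=\frac1\Delta\sum_{u\in N(v)}(h_u+h_v)\tau_u-h_v(P\tau)_v ,
\]
so $\|P(h\tau)\|_1\le\partial/\Delta+\tO(s/\sqrt\Delta)$. Hence $\tau P\phi$ is odd-small whenever $\|\phi\|_\infty\le L^8$. This covers $\tau A\xi$ and $\tau PQPA\zeta$.

Next, $(P(\tau A\zeta))_u=\Delta^{-1}\sum_{v\in S}\zeta_v\,\tau(N(u)\cap N(v))$. By Hoeffding's bound, the squared coefficients of $\zeta$ here sum to
\[
\tO\Big(\Delta^{-2}\sum_{v\in S}|N(u)\cap N(v)|\Big)=\tO(L^8/\Delta).
\]
So $P(\tau A\zeta)$ has entries $\tO(L^4/\sqrt\Delta)$, and~\eqref{eq:rule} shows that $\tau A\zeta$ is odd-small.

Finally, let $N=-((I-P)/2)^{L^4}P$. Telescoping writes $(I-N)(\tau b^\tau)$ as $(I+P)\phi$ with $\|\phi\|_\infty=\tO(L^4\sqrt\Delta)$, so it is odd-small. Fix $u$ and let $c=Ne_u$. Then $(N(\tau b^\tau))_u=\sum(c_v+c_w)\tau_v\tau_w$, summed over the edges $vw$ whose ends are not mates. This is a quadratic form without diagonal in the block coins. Moreover,
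\[
\sum_{vw\in E}(c_v+c_w)^2=\Delta\,c^\top(I+P)c\le\max_{|\lambda|\le1}(1+\lambda)\Big(\frac{1-\lambda}2\Big)^{2L^4}\le L^{-4}.
\]
By the Hanson--Wright inequality, $N(\tau b^\tau)$ has entries $\tO(L^{-2})$. So $\tau b^\tau$ is odd-small too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frac}]
\emph{Signs.} Hoeffding's bound on the block coins gives (F3) for the random signs, with~\eqref{eq:blocks} for its last claim. The hubs of a class change each count by $\tO(L^8)$, and each vertex is a hub in $\tO(1)$ classes. So (F3) holds for the final signs.

\emph{The first level.} An edge whose ends are not mates crosses $t/2\pm\tO(\sqrt t)$ classes. An edge between mates crosses all but $\tO(1)$ of them, at half weight. So $y_e=\omega\pm\tO(L^{-3/2})$. Given the signs $\tau$, the vectors $\rho$, and the hubs of all classes, the values $z_i(v)$ are independent, have mean zero, and are $O(1/t)$-subgaussian. Their sum is therefore $\pm\tO(t^{-1/2})$. This gives~\eqref{eq:res} with $\iota=\tO(L^{-3/2})$, and (F2) for these classes.

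\emph{Later levels.} Given the coins of one end of $e$, its weight in a new class has a constant mean. By symmetry this mean is within $n^{-10}$ of $(y_e-\omega')/t$. So Lemma~\ref{lem:bal} applies. The corrections change an edge by at most $2t\alpha M=\omega'/4$ in total, and each weight stays $\Theta(\omega/t)$. W.h.p.\ all $t_e\ge t/3$, so the new residual is $\omega'\pm\omega'/4$. Each class has degree error $(\tO(\omega^{2/3})+O(\iota))/t$.

The value $\omega$ falls doubly exponentially from about $1/L$, and it stops in $[\Delta^{-0.8},\Delta^{-0.6}]$. So there are $O(\Rd)$ levels, each taking $O(1)$ rounds. A constant factor per level is a power of $\log n$ overall, so $\iota$ stays $\tO(L^{-2/3})$. In the last level, Hoeffding's bound gives degree error $(\tO(\omega\sqrt\Delta)+\iota)/t$ without any correction. This proves (F1) and (F2), apart from the effect of tilting.

\emph{Tilting.} By (F3), each $w\notin C$ has $\Omega(\Delta)$ crossing edges that do not go to $C$. So a tilted class changes each weight by $O(L^{10}/\Delta)$. One pod changes the degree of any vertex by $O(L^{10}/\Delta)$. The absolute changes from all pods at a vertex sum to $O(L^{10})$. The signs $\chi$ are independent, so the net change is $\tO(L^{10}/\sqrt\Delta)$. Thus~\eqref{eq:res} and (F2) survive.

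By~\eqref{eq:blocks}, almost all vertices of $C$ have their mates in $C$. Conditioning on the other blocks shows that w.h.p.\ at least $0.4\Delta$ of the chosen edges of $C$ cross $\sigma_i$. So the tilt of $C$ adds $\chi_{i,C}\Lambda$ to $\Phi_i(C)$, where $0.4L^{10}\le\Lambda\le L^{10}$. The progression in (F5) has gap $2k_i>4\Lambda$. Whatever the other tilts are, at least one value of $\chi_{i,C}$ leaves the flux at distance at least $\Lambda$ from it. There are $t$ independent tries, which proves (F5).

\emph{The margin.} Condition also on $\sigma_*$, and fix a vertex $v$ outside the pods. The $\tO(1)$ classes in which $v$ is a hub contribute $\tO(1/t)$ to the sum in (F4). In any other first-level class, the non-hub neighbors of $v$ in $K_i$ are determined by the conditioning. By~\eqref{eq:var}, every vertex $u$ has
\[
\E z_i^+(u)=\E z_i^-(u)=\tfrac12\E|z_i(u)|\le(1+o(1))\sqrt{\kappa_u}/(2t).
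\]
All degrees in $K_i$ are $(1\pm o(1))\Delta/4$. So, up to a factor $1+o(1)$, the sum in (F4) is bounded by a sum of independent $O(1/t)$-subgaussian terms with total mean at most $(1+o(1))(\sqrt{\kappa_v}+1)/2$. By Lemma~\ref{lem:pod}, $\kappa_v\le1-\eps$. Hence w.h.p.\ the sum is at most $1-\eps/4+o(1)$.
\end{proof}

\section{Rounding outside the pods}\label{sec:round}
We round almost all edges at once and keep a few for an exact correction. An \emph{option} for an edge is a pair of classes, in each of which the edge has weight at least $\Delta^{-0.9}$, together with a \emph{rate}. An edge that is \emph{flexible} for the option has weight $1/2$ in each of the two classes.

\begin{lemma}[Rounding]\label{lem:round}
Let each edge in a set $E'$ be offered at most $2T$ options of rate at most $\pi$, where $1\le\pi\Delta\le L^{16}$. In $O(\Rd)$ rounds we can make each edge of $E'$ flexible for at most one option, independently and with probabilities equal to the rates. Every other edge of $E'$ is put in a single class that it crosses. For each fixed $\phi$, the change $\nu_i$ in $\deg x_i$ satisfies w.h.p.
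\[
|\ip\phi{\nu_i}|\le\tO(\sqrt{T\pi\Delta})\,\|\phi\|_2 .
\]
W.h.p.\ each flux changes by $\tO(L^2T\pi\Delta)$.
\end{lemma}
\begin{proof}
First choose the flexible edges. If $e$ is not chosen, subtract half the rate of each option from each of its two classes, and renormalize $x_e$. The weights stay nonnegative, and their mean is unchanged. The changes are independent over the edges and have variance $O(T\pi)$. Bernstein's inequality gives both bounds for this step, since a flux involves only $O(L^2\Delta)$ edges.

Next, divide the remaining fractional edges by Lemma~\ref{lem:chunk}. The edges of a chunk with positive weight in two given classes form a bipartite graph. While it has a cycle, shift weight alternately between the two classes around the cycle until some weight vanishes. This preserves all degrees, and hence all fluxes. It leaves one forest per pair of classes. So $xn$ fractional edges become $O(T^2n\sqrt x)$. After $O(\Rd)$ repetitions, at most $nL^{40}$ remain, and they go to the coordinator.

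The coordinator handles the classes $j=1,\dots,T$ in turn. For each edge with $0<x_{e,j}<1$, write $x_e=x_{e,j}e_j+(1-x_{e,j})x'_e$. Choose between $e_j$ and $x'_e$ by Lemma~\ref{lem:gs}. The vector of the edge is a constant multiple of the difference between the contributions of these two choices to all degrees and fluxes. That difference has norm $O(1)$. Over the $T$ stages, the error in the degrees and fluxes is $O(\sqrt T)$-subgaussian.
\end{proof}

\subsection{Algorithm}
Apply Lemma~\ref{lem:round} to the edges that are not inner. For each $i\ne*$, offer the option $\{i,*\}$ at rate $L^4/\Delta$ to the edges of $K_i$. Let $F_i$ be the set of edges flexible for it.

Put $\theta=1-\eps/10$ and $\gamma=\eps/(20T)$. Each vertex $v$ outside the pods independently picks at most one class $i\ne*$, with probability $(D_i(v)+\gamma)/\theta$. These probabilities sum to less than one by (F4). Let $a_i(v)$ be the indicator of picking $i$, and let $a_i=0$ on the pods.

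The coordinator puts each edge of $F_i$ in class $i$ or class $*$. It does so in such a way that every $v$ outside the pods has degree in $[k_i-a_i(v),k_i]$ in class $i$.

\subsection{Analysis}
\begin{proof}[Proof of Proposition~\ref{prop:round}]
We show that the coordinator's choice exists. By total unimodularity, a fractional choice is enough. We aim at degree $k_i-\theta a_i$, with tolerance $(1-\theta)a_i$ outside the pods and infinite tolerance inside. Each edge of $F_i$ can move by $1/2$ in either direction. Let $r=\deg x_i-k_i+\theta a_i$. By Lemma~\ref{lem:flow}(a), it suffices to prove that, for every $U$ disjoint from the pods,
\begin{equation}\label{eq:hall}
|(\sigma_ir)(U)|\le\tfrac12\delta_{F_i}(U)+\tfrac\eps{10}a_i(U).
\end{equation}

Let $\nu'=\theta a_i-D_i-\gamma$ outside the pods and $\nu'=0$ inside. Its entries are independent and bounded, with mean zero. Put $\phi=z_i^-+\gamma/2+\nu_i+\nu'$. Since $D_i-z_i=(I+P_i)z_i^-$, property (F2) gives, outside the pods,
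\[
r=(I+P_i)\phi+\tfrac\gamma2(\one-P_i\one)-P_i(\nu_i+\nu')\pm\eta .
\]
By (F3), Lemma~\ref{lem:round}, and Hoeffding's bound, the two middle terms have entries $\tO(L^{3.5}/\sqrt\Delta)\le\eta$. Also $\|\phi\|_\infty=\tO(L^{3.5})$. The vector $(I+P_i)\phi$ is the degree vector of the weights $\phi_u/\deg_{K_i}(u)+\phi_v/\deg_{K_i}(v)$ on the edges $uv$ of $K_i$. Therefore
\[
|(\sigma_ir)(U)|\le\tO(L^{3.5}/\Delta)\,\delta_{K_i}(U)+2\eta|U| .
\]

No inner edge leaves $U$, so Lemma~\ref{lem:sample} gives $\delta_{F_i}(U)\ge\frac{L^4}{2\Delta}(\delta_{K_i}(U)-|U|)$. W.h.p., every vertex has $\Omega(\Delta/T)$ neighbors in $K_i$ that lie in a pod or picked $i$. Counting the edges from $U$ to these neighbors gives $a_i(U)\ge\Omega(|U|/T)-\delta_{K_i}(U)/\Delta$. Both $\eta$ and $L^4/\Delta$ are $o(1/T)$, so~\eqref{eq:hall} follows.

A vertex outside the pods falls short of $k_i$ by at most one in total over the classes $i\ne*$. Its degree in class $*$ is therefore at most $k_*+1$.

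W.h.p.\ a vertex meets $\tO(L^7)$ flexible edges, and a pod has $\tO(L^9)$ flexible external edges. With Lemma~\ref{lem:round}, this bounds the degree errors in the pods and the changes in flux. Finally, the external edges of a pod had total weight $O(L^2k_i)=O(\Delta/L)$ in class $i$. Rounding changes this by $o(\Delta)$.
\end{proof}

\section{Completing the pods}\label{sec:pods}
From now on, increase $k_*$ by one, so that the sizes sum to $\Delta+1$. The pods are handled in parallel, and we fix one pod $C$. Its external edges are already assigned and will not move. Define the \emph{imbalance}
\[
I_i=k_i\sigma_i(C)-\Phi_i(C).
\]
If class $i$ has maximum degree at most $k_i$, then $I_i$ is the signed total by which its degrees in $C$ fall short of $k_i$.

\subsection{Algorithm}
\begin{algorithm}[H]
\caption{Completing a pod $C$}\label{alg:pod}
\begin{enumerate}
\item For each class $i$, flip signs in $C$ so as to minimize $|I_i|$, breaking a tie between $k_i$ and $-k_i$ at random. Flip only vertices that have at most $L^3$ external edges, none of them in class $i$. Flip each vertex in at most one class.
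\item Reweight the inner edges at the flipped vertices, so that each has weight at least $\Delta^{-0.9}$ in the classes it crosses and zero in the others.
\item Give each $v\in C$ a class $c(v)$, so that $\sum_{v:\,c(v)=i}\sigma_i(v)=I_i$ for every $i$.
\item Fix a class $\diamond\ne*$. Apply Lemma~\ref{lem:round} to the inner edges, with two kinds of options.
\begin{itemize}
\item For $i\ne*,\diamond$, offer $\{i,\diamond\}$ at rate $L^{12}/\Delta$ to the edges that cross both classes and have $\sigma_*=1$ at both ends. Let $F'_i$ be the chosen edges.
\item For $i\ne*$, offer $\{i,*\}$ at rate $L^{16}/\Delta$ to the edges that cross both classes. Let $F''_i$ be the chosen edges.
\end{itemize}
\item Assign the sets $F'_i$ and then the sets $F''_i$, so that each $v\in C$ has degree exactly $k_i-\one[c(v)=i]$ in every class $i$.
\end{enumerate}
\end{algorithm}
The coordinator performs Steps 1, 2, 3, and 5. Over all pods, it holds $nL^{O(1)}$ external edges, flexible edges, and edges at flipped vertices.

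\subsection{Analysis}
\begin{lemma}\label{lem:flip}
Steps 1 and 2 can be carried out with $\tO(L^{11})$ flips. Afterwards $|I_i|\le k_i$ for all $i$, and $\deg x_i=k_i\pm\tO(L^{11})$ on $C$.
\end{lemma}
\begin{proof}
An allowed flip changes $I_i$ by $2k_i$ and leaves the flux unchanged. By (F2), (F3), and Proposition~\ref{prop:round}, we start with $|I_i|=\tO(L^8)k_i$. So each class needs $\tO(L^8)$ flips. Each sign occurs on about half of $C$, and only $o(\Delta)$ vertices are excluded, so there are enough candidates. The counts in (F3) within $C$ change negligibly.

Spread each edge between two flipped vertices evenly over the classes it crosses. Now consider the other inner edges at a flipped vertex $v$. Put weight $\Delta^{-0.9}$ on each class they cross. We distribute the rest so that the degrees of $v$ equal the original sizes, which sum to $\Delta$. This is a transportation problem with nonnegative demands and with equal total supply and demand.

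We check Hall's condition for a set $J$ of classes. If $J$ contains more than $0.6t$ of the first $t$ classes, then every edge crosses a class in $J$, by (F3). Otherwise the demand of $J$ is at most $0.61\Delta$, by (F1). Any two classes are crossed by at least $0.74\Delta$ of the edges. A single class has demand at most $\Delta/t$ and is crossed by at least $0.49\Delta$ edges. So the distribution exists. Each flipped vertex changes the degrees of a neighbor by at most one.
\end{proof}

\begin{lemma}\label{lem:token}
W.h.p.\ Step 3 can be carried out.
\end{lemma}
\begin{proof}
Let $S_C=|C|-\sum_i|I_i|$. Modulo two, $\sum_iI_i\equiv(\Delta+1)|C|+\delta(C)\equiv|C|$. So $S_C$ is even. If $|C|\ge\Delta+1$, then $S_C\ge0$, with equality only if $|C|=\Delta+1$ and every $|I_i|=k_i$.

Suppose that $|C|\le\Delta$. Every vertex has at least $\Delta+1-|C|$ external edges, so $\Delta+1-|C|=O(L^2)$. The minimized $|I_i|$ equals $k_i$ minus the distance from $\Phi_i(C)$ to $k_i(|C|+1+2\Z)$. By (F5) and Proposition~\ref{prop:round}, this distance is at least $L^{10}/4$ for some $i$. Hence $S_C\ge2$.

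We first give each class $i$ exactly $|I_i|$ vertices whose sign in that class is the sign of $I_i$. We check Hall's condition for a nonempty set $J$ of classes with $I_i\ne0$. If $J$ contains fewer than $t/3$ of the first $t$ classes, its demand is at most $0.4\Delta$. Any one class in $J$ already has more eligible vertices than that.

Otherwise, the vertices eligible for no class in $J$ agree in at least $t/3$ of the first $t$ classes. By (F3) there are at most two of them. So Hall's condition holds unless $S_C=0$ and $J$ contains every class. In that case all $T$ signs of the $I_i$ were chosen at random. W.h.p.\ each vertex agreed with at least two of them before the flips. It was flipped at most once, so it is eligible for some class.

The remaining $S_C$ vertices are paired arbitrarily. Give each pair a class in which its two vertices have opposite signs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pods}]
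It remains to justify Step 5. For $v\in C$, define the error
\[
d_i(v)=\deg x_i(v)-k_i+\one[c(v)=i].
\]
However the inner edges are spread over the classes they cross, Step 3 ensures that
\begin{equation}\label{eq:cons}
\sum_id_i(v)=0,\qquad(\sigma_id_i)(C)=0 .
\end{equation}
After Step 4, all errors are $\tO(L^{11})$ by Lemmas~\ref{lem:flip} and~\ref{lem:round}.

Let $\beta_i=(\sigma_*d_i)(C)$. Edges that cross $\sigma_*$ do not affect it. When all edges are integral, $\beta_i$ is even by~\eqref{eq:cons}. For $i\ne*,\diamond$, moving an edge of $F'_i$ from class $\diamond$ to class $i$ raises $\beta_i$ by two. At the half weights, $|\beta_i|=\tO(L^{11}\Delta)$, while $|F'_i|=\Omega(L^{12}\Delta)$ w.h.p.\ by (F3). So we can assign $F'_i$ to make $\beta_i=0$. By~\eqref{eq:cons}, $\beta_*=0$ and $\sum_i\beta_i=0$. Thus $\beta_\diamond=0$ as well. All errors are now $\tO(L^{15})$.

Fix $i\ne*$. The inner edges that cross both $\sigma_i$ and $\sigma_*$ form two bipartite graphs, one on each level set of $\sigma_i\sigma_*$. On each of them, $\sigma_id_i$ sums to
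\[
\tfrac12\big((\sigma_id_i)(C)\pm\beta_i\big)=0 .
\]
By (F3), each graph has sides of size at most $0.26\Delta$ and minimum degree at least $0.22\Delta$. A set $U$ containing at most half of its vertices therefore has at least $0.22\Delta|U|-|U|^2/2=\Omega(\Delta|U|)$ leaving edges. By Lemma~\ref{lem:sample},
\[
\tfrac12\delta_{F''_i}(U)=\Omega(L^{16}|U|)\ge|(\sigma_id_i)(U)| .
\]
The same inequality holds for the complement of $U$, because the total is zero. Lemma~\ref{lem:flow}(a) and total unimodularity now give an assignment of $F''_i$ with $d_i=0$. Once this holds for every $i\ne*$, the first equation in~\eqref{eq:cons} gives $d_*=0$.

No flipped vertex has an external edge in the class where it was flipped. So every edge still crosses the sign vector of its class.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABB} S.~Assadi, S.~Behnezhad, S.~Bhattacharya, M.~Costa, S.~Solomon, and T.~Zhang. Vizing's theorem in near-linear time. \emph{STOC}, 2025.
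\bibitem{ACK} S.~Assadi, Y.~Chen, and S.~Khanna. Sublinear algorithms for $(\Delta+1)$ vertex coloring. \emph{SODA}, 2019.
\bibitem{BDGL} N.~Bansal, D.~Dadush, S.~Garg, and S.~Lovett. The Gram--Schmidt walk: a cure for the Banaszczyk blues. \emph{STOC}, 2018.
\bibitem{BDH} S.~Behnezhad, M.~Derakhshan, M.~Hajiaghayi, M.~Knittel, and H.~Saleh. Streaming and massively parallel algorithms for edge coloring. \emph{ESA}, 2019.
\bibitem{EK} M.~Elkin and A.~Khuzman. Efficient parallel $(\Delta+1)$-edge-coloring. arXiv:2601.13822, 2026.
\bibitem{FJ} A.~Ferber and V.~Jain. 1-factorizations of pseudorandom graphs. \emph{Random Structures \& Algorithms}, 57, 2020.
\bibitem{FM} J.~T.~Fineman and S.~A.~Mohammadi. More efficient parallel $(\Delta+1)$-edge coloring. arXiv:2609.35693, 2026.
\bibitem{GHY} J.~Giliberti, M.~Hajiaghayi, and C.~Yun. Parallel edge coloring in square-root depth. arXiv:2611.38343, 2026.
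\bibitem{GSZ} M.~T.~Goodrich, N.~Sitchinava, and Q.~Zhang. Sorting, searching, and simulation in the MapReduce framework. \emph{ISAAC}, 2011.
\bibitem{HSSZ} C.~Harshaw, F.~S\"avje, D.~A.~Spielman, and P.~Zhang. Balancing covariates in randomized experiments with the Gram--Schmidt walk design. \emph{J.~Amer.\ Statist.\ Assoc.}, 119, 2024. With supplement, arXiv:1911.03071.
\bibitem{HLL} N.~J.~A.~Harvey, C.~Liaw, and P.~Liu. Greedy and local ratio algorithms in the MapReduce model. \emph{SPAA}, 2018.
\bibitem{Hol} I.~Holyer. The NP-completeness of edge-coloring. \emph{SIAM J.~Comput.}, 10, 1981.
\bibitem{Jan} S.~Janson. Large deviations for sums of partly dependent random variables. \emph{Random Structures \& Algorithms}, 24, 2004.
\bibitem{KS} H.~J.~Karloff and D.~B.~Shmoys. Efficient parallel algorithms for edge coloring problems. \emph{J.~Algorithms}, 8, 1987.
\bibitem{KSV} H.~Karloff, S.~Suri, and S.~Vassilvitskii. A model of computation for MapReduce. \emph{SODA}, 2010.
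\bibitem{KW} D.~J.~Kleitman and K.~J.~Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.}, 41, 1982.
\bibitem{Kon} D.~K\H onig. \"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre. \emph{Math.\ Ann.}, 77, 1916.
\bibitem{LPV} G.~F.~Lev, N.~Pippenger, and L.~G.~Valiant. A fast parallel algorithm for routing in permutation networks. \emph{IEEE Trans.\ Comput.}, 30, 1981.
\bibitem{PR} L.~Perkovi\'c and B.~Reed. Edge coloring regular graphs of high degree. \emph{Discrete Math.}, 165/166, 1997.
\bibitem{RV} M.~Rudelson and R.~Vershynin. Hanson--Wright inequality and sub-gaussian concentration. \emph{Electron.\ Commun.\ Probab.}, 18, 2013.
\bibitem{SS} D.~A.~Spielman and N.~Srivastava. Graph sparsification by effective resistances. \emph{SIAM J.~Comput.}, 40, 2011.
\bibitem{Tro} J.~A.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found.\ Comput.\ Math.}, 12, 2012.
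\bibitem{Viz} V.~G.~Vizing. On an estimate of the chromatic class of a $p$-graph. \emph{Diskret.\ Analiz}, 3, 1964.
\end{thebibliography}
\end{document}
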